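# Anisotropic generalized Lipkin–Meshkov–Glick models: ground state entanglement beyond Dicke states

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ground state of the generalized su(m+1) Lipkin–Meshkov–Glick models of Carrasco *et al* is a Dicke state, which does not depend on their non-constant couplings. We add a position-dependent anisotropy, not necessarily small, that destroys the permutation symmetry of this state. For a large class of long-range couplings we prove a closed formula, with error $O(N^{-1/5})$, for the von Neumann entropy and the Rényi entropies $R_q$ with $q>1$ of any block containing a finite fraction of the $N$ spins. In the phase with $k$ vanishing magnon densities, the law $\frac12(m-k)\log L$ always survives for $q>1$. For the von Neumann entropy it survives when the anisotropy is bounded in a Schatten norm of exponent less than 2. This covers a family of power-law XXZ rings, for which we also find the constant term. On dense random graphs the law fails: the von Neumann entropy has a larger logarithmic coefficient, which we compute exactly, and $R_q/\log L$ diverges for $q<1$.

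*Keywords*: entanglement in extended quantum systems (theory), long-range spin models, spin-wave theory

## 1. Introduction

The entanglement between a block of $L$ spins and the rest of a system in a pure state is encoded in the spectrum of the reduced density matrix $\rho_L$. Its usual measures are the Rényi and von Neumann entropies

$$R_q=\frac{\log\operatorname{tr}\rho_L^q}{1-q},\qquad S=R_1=-\operatorname{tr}(\rho_L\log\rho_L).$$

For interacting systems, exact asymptotic formulas for these quantities usually require an explicit ground state.

An example is the isotropic Lipkin–Meshkov–Glick (LMG) model [1, 2] and its su(m+1) generalization with non-constant couplings (gLMG), introduced by Carrasco, Finkel, González-López, Rodríguez and Tempesta [3]. The ground state is a Dicke state with magnon densities $n_1,\dots,n_{m+1}$. Extending Refs. [2, 4, 5], these authors found that for $L=\alpha N$ large its entropies are asymptotic to

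$$R_q^{\rm D}=\frac m2\,\frac{\log q}{q-1}+\frac m2\log\Big(2\pi L(1-\alpha)\prod_{a=1}^{m+1}n_a^{1/m}\Big),\tag{1.1}$$

where $(\log q)/(q-1)$ is read as 1 for $q=1$. If $k$ densities vanish, $m$ is replaced by $m-k$. The non-constant couplings multiply operators that annihilate every symmetric state, so they have no effect on (1.1). It is thus natural to ask what happens when the ground state does depend on the couplings.

Several partial answers are available. Anisotropic collective models have been studied by bosonization [6], but their ground states remain permutation symmetric. For non-constant couplings with a continuous symmetry, a logarithmic term is predicted by tower-of-states and spin-wave arguments [7, 8, 9], and logarithmic growth has been observed numerically on dense graphs [10]. These arguments do not control the error in the entropy.

The strongest rigorous results we know of are due to Kim and Kuwahara. They prove $S=O(\log N)$ for uniformly gapped, Kac-normalized models that are fully connected [11] or have a power-law decay with exponent below half the dimension [12]. They also construct gapped models in which pair creation gives $S=\Theta(\log N)$ [12, 13]. Their theorems allow more general interactions than ours. However, they determine only the order of growth, and the gap assumption excludes the Kac-normalized symmetry-breaking phases behind (1.1).

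In this paper we add to the gLMG Hamiltonian a position-dependent anisotropy and prove, for $q\ge1$, that

$$R_q=R_q^{\rm D}+\tfrac12\log\det\Gamma+\sum_j s_q(t_j)+O(N^{-1/5}).\tag{1.2}$$

The matrix $\Gamma$ and the numbers $t_j$ are obtained from the couplings by linear algebra, and $s_q(t)$ is the Rényi entropy of a geometric distribution. No spatial symmetry or spectral gap is assumed, and the block can have any shape. Without anisotropy both corrections vanish. In general the sum over $j$ can be of order $\log L$, so that it changes even the leading term of (1.1).

Our comparison with a quadratic Hamiltonian follows the strategy used for mean-field Bose gases [14, 15]. Bosonic limits of Schur–Weyl modules appear in Ref. [16], and Ref. [17] uses a related comparison to bound the singlet gap of dense antiferromagnets. To pass from energies to entropies we shall use a local limit theorem for the projectors onto fixed magnon numbers, which determines the spectrum of $\rho_L$ block by block.

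The paper is organized as follows. Section 2 defines the models and approximates their ground state in norm. In Section 3 we prove (1.2). Section 4 treats the ground state phases and two families of examples, and Section 5 contains our conclusions. Three appendices supply the energy bounds, the local limit theorem and the properties of a Gaussian state.

## 2. Anisotropic generalized Lipkin–Meshkov–Glick models

Let $\mathcal H=(\mathbb C^{m+1})^{\otimes N}$, and let $S_{ij}$ exchange the spins $i$ and $j$. Let $E_i=(E_i^{11},\dots,E_i^{m+1,m+1})$ be the vector of projectors onto the internal states of the $i$-th spin, and set $J^a=\sum_i(E_i^{aa}-E_i^{m+1,m+1})$. We consider the Hamiltonian

$$H=\sum_{i<j}h_{ij}(1-S_{ij})+\sum_{a=1}^mc_a(J^a-Nh_a)^2+\sum_{i\ne j}E_i\cdot u_{ij}E_j\equiv H_0+H_1+W.\tag{2.1}$$

Here $h_{ij}=h_{ji}\ge0$, the $u_{ij}=u_{ji}^T$ are real matrices of order $m+1$, and $h_{ii}=0$, $u_{ii}=0$. The gLMG models correspond to $u=0$. For $m=1$ and $u_{ij}=gh_{ij}\mathbb 1$, the operator $H_0+W$ is, up to a constant, the XXZ Hamiltonian

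$$-\tfrac12\sum_{i<j}h_{ij}(\sigma_i^x\sigma_j^x+\sigma_i^y\sigma_j^y+\Delta\sigma_i^z\sigma_j^z),\qquad\Delta=1-2g.$$

We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_\nu$ for the Schatten norms. Let $\Pi$ be the projector onto vectors of zero sum in the site index, and put $\bar u_i=\sum_ju_{ij}$ and $\bar u=N^{-1}\sum_i\bar u_i$. We assume that, for fixed $\kappa,M>0$:

- **(H1)** $H_0\ge\kappa H_c$, where $H_c=N^{-1}\sum_{i<j}(1-S_{ij})$.
- **(H2)** $\sum_j(h_{ij}^2+\|u_{ij}\|_2^2)\le M/N$ for every $i$.
- **(H3)** $\Pi u\Pi\ge-\kappa/10$.
- **(H4)** $\sum_i\|\bar u_i-\bar u\|^2\le M$ and $\max_i\|\bar u_i-\bar u\|\le MN^{-1/2}\log N$.

Condition (H1) holds if $h_{ij}\ge\kappa/N$ for $i\neq j$, and (H4) is automatic for translation-invariant couplings. Condition (H3) restricts only the attractive part of the anisotropy.

The magnon numbers $N_a=\sum_iE_i^{aa}$ are conserved, and $H_1$ is a function of them. Until Section 4 we fix a sector with densities $n_a=N_a/N\ge\delta>0$ and study its lowest state $\psi$. This state is unique by the Perron–Frobenius theorem.

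Constants $c,C>0$ depend only on $m,\kappa,M,\delta$ and on any fixed exponents involved. The symbol $O^*(\cdot)$ allows an additional power of $\log N$, and *negligible* means smaller than every power of $N^{-1}$. We put $r_*=\lceil\log^2N\rceil$.

Let $\mathbf n=(n_1,\dots,n_{m+1})$ and $\eta_i=E_i-\mathbf n$. In the sector $\sum_i\eta_i=0$, so that $W=N\mathbf n\cdot\bar u\,\mathbf n+W'$ with

$$W'=\sum_{i\ne j}\eta_i\cdot u_{ij}\eta_j+2\sum_i\eta_i\cdot(\bar u_i-\bar u)\mathbf n.\tag{2.2}$$

We use (2.2), with $\mathbf n$ fixed, to define $H'=H_0+W'$ on all of $\mathcal H$. Let $E_0$ be the eigenvalue of $H'$ on $\psi$.

By Schur–Weyl duality [18], $\mathcal H=\bigoplus_\lambda V_\lambda\otimes[\lambda]$, where $\lambda$ runs over the partitions of $N$ with at most $m+1$ rows. Define the *level* operator $\hat r$ as $N-\lambda_1$ on each summand. Dicke states have level zero. In Appendix A we prove that, for some constant $\theta>0$,

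$$|E_0|\le C,\qquad\|e^{\theta\hat r}\psi\|\le C.\tag{2.3}$$

In particular, the part of $\psi$ of level greater than $r_*$ is negligible.

We next introduce bosons. Choose a real $(m+1)\times m$ matrix $U$ such that

$$UU^T=\Sigma\equiv\operatorname{diag}(\mathbf n)-\mathbf n\mathbf n^T,$$

and write $\eta_i=U\xi_i$. If $\varphi=\sum_a\sqrt{n_a}\,|a\rangle$, the vectors $\varphi,\xi^1\varphi,\dots,\xi^m\varphi$ are orthonormal. We identify them with the vacuum and the one-quantum states of $m$ oscillators $b^1,\dots,b^m$. This embeds $\mathcal H$, site by site, in a Fock space $\mathcal F$.

Let $\mathcal N$ be the total number of quanta, and let $q_i$ project onto the states in which site $i$ is not empty. The operators $x_i=b_i+b_i^\dagger$ will be our coordinates, so that $\mathcal F=L^2(\mathbb R^N\otimes\mathbb R^m)$. On $\mathcal H$, the one-site operator $\zeta_i=x_i-\xi_i$ is bounded and satisfies $\zeta_i=q_i\zeta_iq_i$.

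Let $\Lambda_{ij}=\delta_{ij}\sum_lh_{il}-h_{ij}$ be the Laplacian of the couplings, and define

$$v_{ij}=U^Tu_{ij}U,\qquad f_i=2U^T(\bar u_i-\bar u)\mathbf n,\qquad H_F=\sum_{i,j}\Lambda_{ij}\,b_i^\dagger\cdot b_j+x\cdot vx+f\cdot x.$$

Since $\|\Lambda\|$, $\|v\|_2$ and $|f|$ are bounded and $\operatorname{tr}v=0$, we have $\|H_F\chi\|\le C\|(\mathcal N+1)\chi\|$. We claim that every unit vector $\Phi\in\mathcal H$ with at most $r_*$ quanta satisfies

$$\|(H'-H_F)\Phi\|=O^*(N^{-1/2}).\tag{2.4}$$

Indeed, evaluating $1-S_{ij}$ on states with zero, one and two occupied sites, and using $\xi_i=x_i-\zeta_i$, we obtain on $\mathcal H$

$$H'-H_F=\sum_i\Big[b_i^\dagger q_i\cdot(hb)_i-2\zeta_i\cdot(vx)_i-\zeta_i\cdot f_i\Big]+\sum_{i\ne j}\zeta_i\cdot v_{ij}\zeta_j-\sum_{i<j}h_{ij}(1+S_{ij})q_iq_j .$$

Each term in the bracket has the form $q_iA_iq_iY_i$, where $A_i$ is a bounded one-site operator and $Y_i$ does not act on site $i$. By (H2) and (H4), $Y_i$ has norm $O^*(N^{-1/2})$ on vectors with at most $r_*$ quanta. It suffices to test against unit vectors $\chi$ with at most $r_*+2$ quanta, and for these $\sum_i\|q_i\chi\|\,\|q_i\Phi\|\le r_*+2$. The last two sums are handled in the same way with $q_iq_j$, since their coefficients are $O(N^{-1/2})$. This proves (2.4).

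Let $\mathcal V=\Pi(\mathbb R^N\otimes\mathbb R^m)$ and $w=\Pi v\Pi$. Setting the uniform coordinate $x_0=N^{-1/2}\sum_ix_i$ to zero turns $H_F$ into the operator

$$H_B=-\nabla\cdot\Lambda\nabla+x\cdot(\tfrac14\Lambda+w)x+f\cdot x-\tfrac12\operatorname{tr}\Lambda$$

on $L^2(\mathcal V)$. It obeys the same bound by $\mathcal N+1$, because $\operatorname{tr}w=O(1)$.

Applying (H1) to states in which a single spin differs from all the others gives $\Lambda\ge\kappa$ on $\mathcal V$. By (H3) and $\|U\|\le1$, we also have $\Lambda+4w\ge\kappa/2$ there. Hence $H_B$ has a spectral gap of at least $\kappa/2$. Its normalized ground state, with energy $E_B$, is

$$G(x)\propto e^{-\frac14(x-d)\cdot K(x-d)},\qquad d=-2(\Lambda+4w)^{-1}f,$$

where $K$ is the positive solution of $K\Lambda K=\Lambda+4w$ on $\mathcal V$:

$$K=\Lambda^{-1/2}\big[\Lambda^{1/2}(\Lambda+4w)\Lambda^{1/2}\big]^{1/2}\Lambda^{-1/2}.\tag{2.5}$$

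We regard $L^2(\mathcal V)$ as the subspace of $\mathcal F$ in which the uniform modes are empty. Let $Q$ be the projector from $\mathcal F$ onto $\mathcal H$. Appendix C shows that, for $1\le\nu\le\infty$ and small $\theta>0$,

$$c\le K\le C,\quad\|K-1\|_\nu\le C\|w\|_\nu,\quad\|e^{\theta\mathcal N}G\|\le C,\quad\|(1-Q)G\|=O^*(N^{-1/2}).\tag{2.6}$$

In particular, $E_B=O(1)$.

To return to fixed magnon numbers, consider any set $I$ of $\ell\ge\delta N$ sites. Its magnon numbers are in one-to-one correspondence with the values $y\in\mathbb R^m$ of $\ell^{-1/2}\sum_{i\in I}\xi_i$. Let $P^I_y$ be the corresponding projector. Let $D^I_y$ evaluate a wave function on $I$ at $\ell^{-1/2}\sum_{i\in I}x_i=y$, leaving the other coordinates free, and put

$$\omega_\ell=\ell^{-m/2}\prod_{a=1}^{m+1}n_a^{-1/2}.$$

Appendix B proves that, for unit spin states $\Phi,\Phi'$ on $I$ with at most $r_*+2$ quanta,

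$$\omega_\ell^{-1}\langle\Phi,P_y^I\Phi'\rangle=\langle D_y^I\Phi,D_y^I\Phi'\rangle+O^*(N^{-1/2}),\tag{2.7}$$

uniformly in $y$. It also shows that $D^I_y$ has norm at most $C(r+1)^{m/4}$ on Fock vectors with at most $r$ quanta.

For the whole system, $P_0$ is the projector onto our sector. Define

$$T=(2\pi)^{m/4}\omega_N^{-1/2}P_0,\qquad D=(2\pi)^{m/4}D_0 .$$

Then $D$ is the identity on $L^2(\mathcal V)$, $DH_F=H_BD$, and $T$ commutes with $H'$. Equations (2.4) and (2.7) therefore give, for unit $\Phi\in\mathcal H$ with at most $r_*$ quanta,

$$\|T\Phi\|^2=\|D\Phi\|^2+O^*(N^{-1/2}),\qquad\langle T\Phi,H'T\Phi\rangle=\langle D\Phi,H_BD\Phi\rangle+O^*(N^{-1/2}).\tag{2.8}$$

Take first $\Phi=Q\,1_{\mathcal N\le r_*}G$. By (2.6), $\|(\mathcal N+1)^j(\Phi-G)\|=O^*(N^{-1/2})$ for each fixed $j$. The variational principle and (2.8) then yield

$$E_0\le E_B+O^*(N^{-1/2}).\tag{2.9}$$

For the converse, let $\mathcal S\subset\mathcal H$ consist of the vectors with at most $r_*$ quanta that are annihilated by all the operators $\sum_ib_i^a$. Then $\mathcal S\subset L^2(\mathcal V)$. By (2.8), $T$ is injective on $\mathcal S$ for large $N$.

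On $\mathcal H$, the operators $\sum_ib_i^a$ are the first-row raising operators of gl(m+1) in the basis $\varphi,\xi^a\varphi$. Their common kernel in $V_\lambda$ is the irreducible gl(m) module $W_\mu$ with highest weight $\mu=(\lambda_2,\dots,\lambda_{m+1})$, and its vectors have $N-\lambda_1$ quanta [18]. Thus

$$\mathcal S=\bigoplus_{N-\lambda_1\le r_*}W_\mu\otimes[\lambda].$$

Since $T$ commutes with permutations, it maps $W_\mu$ into the weight space of $V_\lambda$ of weight $(N_1,\dots,N_{m+1})$. The dimension of this space is the number of semistandard tableaux of shape $\lambda$ with that content. Such a tableau is determined by its rows below the first, which form a semistandard tableau of shape $\mu$ with entries in $\{2,\dots,m+1\}$. The dimension is therefore at most $\dim W_\mu$. It follows that $T$ maps $\mathcal S$ *onto* the part of the sector with level at most $r_*$.

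By (2.3), we can now write $\psi=T\Phi$ up to a negligible vector, with $\Phi\in\mathcal S$. Since $\|H'\|\le CN$, equations (2.8) and (2.9) give

$$\|\Phi\|=1+O^*(N^{-1/2}),\qquad\langle\Phi,(H_B-E_B)\Phi\rangle\le O^*(N^{-1/2}).$$

Using the gap of $H_B$ and adjusting the phase of $\psi$, we conclude that

$$\|\psi-T\Phi\|\ \text{is negligible},\qquad\|\Phi-G\|=O^*(N^{-1/4}),\tag{2.10}$$

where $\Phi\in\mathcal H$ has at most $r_*$ quanta.

## 3. Quantum entropies

Let $A$ be any set of $L=\alpha N$ sites, and let $B$ be its complement. We have the orthogonal decomposition

$$\mathcal V=\mathcal V_A\oplus\mathcal V_B\oplus(e\otimes\mathbb R^m),\qquad e=\frac{1_A-\alpha}{\sqrt{N\alpha(1-\alpha)}},$$

where $\mathcal V_A$ and $\mathcal V_B$ consist of the vectors in $\mathcal V$ supported in $A$ and $B$. Denote by $K_{AA},K_{AB},K_{BB}$ the blocks of $K$ on $\mathcal V_A\oplus\mathcal V_B$, and let $\sigma_j$ be the singular values of $K_{AA}^{-1/2}K_{AB}K_{BB}^{-1/2}$. Define

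$$\Gamma=(e\otimes\mathbb 1)^TK^{-1}(e\otimes\mathbb 1),\qquad t_j=\frac{1-\sqrt{1-\sigma_j^2}}{1+\sqrt{1-\sigma_j^2}},\tag{3.1}$$

$$s_q(t)=\frac1{1-q}\log\frac{(1-t)^q}{1-t^q},\qquad s_1(t)=-\log(1-t)-\frac{t\log t}{1-t}.$$

There are at most $mN$ numbers $t_j$. By (2.6) and (H2),

$$c\le\Gamma\le C,\qquad t_j\le1-c,\qquad\sum_jt_j\le C.\tag{3.2}$$

**Theorem.** *Assume (H1)–(H4), $n_a\ge\delta$ for all $a$, and $\delta\le\alpha\le1-\delta$. For every fixed $q\ge1$, the entropy of the block $A$ in the state $\psi$ is*

$$R_q=R_q^{\rm D}+\tfrac12\log\det\Gamma+\sum_js_q(t_j)+O(N^{-1/5}).\tag{3.3}$$

*The error is uniform in the couplings, the sector and the block.*

To prove this, we first determine the spectrum of $\rho_L$. This matrix is block diagonal in the magnon numbers of $A$, which we label by the value $y$ of $\sum_ie_i\xi_i$. These values lie on a lattice of mesh $O(N^{-1/2})$ and cell volume

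$$\omega=\frac{\omega_L\,\omega_{N-L}}{\omega_N}=[L(1-\alpha)]^{-m/2}\prod_{a=1}^{m+1}n_a^{-1/2}.$$

The projector onto the block $y$ is $P^A_{y_A}\otimes P^B_{y_B}$, with $y_A=\sqrt{1-\alpha}\,y$ and $y_B=-\sqrt\alpha\,y$. Let $a_y$ be the decreasing sequence of Schmidt coefficients of the corresponding component of $\psi$.

We begin with the Gaussian counterpart of this component. The uniform coordinates of $A$ and $B$ are a rotation of $x_0$ and $\sum_ie_ix_i$. Hence

$$(2\pi)^{m/4}(D^A_{y_A}\otimes D^B_{y_B})G=\gamma(y)^{1/2}G_y .$$

Here $\gamma$ is the normal density with covariance $\Gamma$ and bounded mean $\sum_ie_id_i$, and $G_y$ is a normalized Gaussian state on $\mathcal V_A\oplus\mathcal V_B$. Affine changes of variables in $\mathcal V_A$ and $\mathcal V_B$ separately turn $G_y$ into a product of factors $\exp[-\frac14(z_j^2+z_j'^2+2\sigma_jz_jz_j')]$ and unentangled factors. By Mehler's formula, its squared Schmidt coefficients are

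$$\prod_j(1-t_j)\,t_j^{\,l_j},\qquad l_j=0,1,2,\dots,\tag{3.4}$$

independently of $y$. Call their decreasing rearrangement $\pi$, and set $a'_y=(\omega\gamma(y)\pi)^{1/2}$ for every lattice point $y$.

We shall use two standard inequalities [19]. Ordered singular values are 1-Lipschitz in the Hilbert–Schmidt norm, and $\|X^{1/2}-Y^{1/2}\|\le\|X-Y\|^{1/2}$ for $X,Y\ge0$.

Restrict $M_A=\omega_L^{-1/2}P^A_{y_A}$ and $M_A'=D^A_{y_A}$ to the spin states of $A$ with at most $r_*$ quanta. By (2.7), these operators have norm $O^*(1)$ and

$$\big\||M_A|-|M_A'|\big\|=O^*(N^{-1/4}).$$

The same holds for $B$. By the polar decomposition, replacing an operator on $A$ or $B$ by its modulus does not change the Schmidt coefficients of the image of $\Phi$. Thus $(M_A\otimes M_B)\Phi$ and $(M_A'\otimes M'_B)\Phi$ have the same Schmidt coefficients up to $O^*(N^{-1/4})$ in $\ell^2$.

In the second vector we may replace $\Phi$ by $G$ at the same cost, by (2.6), (2.10) and the bound on $D_y^I$. The block $y$ of $T\Phi$ equals $(2\pi)^{m/4}\omega^{1/2}(M_A\otimes M_B)\Phi$. We therefore obtain

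$$\|a_y-a'_y\|_2=\omega^{1/2}\,O^*(N^{-1/4}),\tag{3.5}$$

uniformly over the values of $y$ that occur.

Large values of $y$ do not contribute. Each component of $L^{-1/2}\sum_{i\in A}\xi_i$ creates at most one quantum, and has norm at most $C\sqrt{r+1}$ on states with at most $r\le L$ quanta. Its $r_*$-th power applied to $\Phi$ thus has norm at most $(C\sqrt{r_*})^{r_*}$. By Markov's inequality, the part of $\Phi$ with $|y_A|>C_1\log N$ is negligible for a large constant $C_1$. The same is then true of $\psi$, and it is clearly true of $a'$.

There remain $O^*(\omega^{-1})$ lattice points, all of which occur when $N$ is large. Summing (3.5) over them, the full sequences $a=(a_y)$ and $a'=(a_y')$ satisfy

$$\|a-a'\|_{2q}=\omega^{\frac12-\frac1{2q}}\,O^*(N^{-1/4}),\qquad q\ge1.\tag{3.6}$$

Suppose first that $q>1$. A Riemann sum gives

$$\|a'\|_{2q}^{2q}=\omega^{q-1}q^{-m/2}\det(2\pi\Gamma)^{\frac{1-q}2}\prod_j\frac{(1-t_j)^q}{1-t_j^q}\,\big[1+O(N^{-1/2})\big].$$

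By (3.2), the right-hand side is at least $c\,\omega^{q-1}$. Equation (3.6) then shows that $\operatorname{tr}\rho_L^q=\|a\|_{2q}^{2q}$ equals this expression up to a relative error $O^*(N^{-1/4})$. This proves (3.3) for $q>1$.

For $q=1$ we must also control the small eigenvalues. The function $F(s)=s(1+|\log s|)$ increases on $[0,1]$, and $|(s^2\log s^2)'|\le4F(s)$. The mean value theorem and the Cauchy–Schwarz inequality give

$$\Big|\sum a^2\log a^2-\sum a'^2\log a'^2\Big|\le4\|a-a'\|_2\big(\|F(a)\|_2+\|F(a')\|_2\big).\tag{3.7}$$

We show that both norms in the last factor are $O^*(1)$.

- The Schmidt rank of $T\Phi$ is at most $\mathcal D=(N+1)^m(mN+1)^{r_*}$. The eigenvalues of $\rho_L$ exceeding $\mathcal D^{-2}$ contribute $O(\log^2\mathcal D)=O^*(1)$ to $\|F(a)\|_2^2$. The others have total weight at most $\mathcal D^{-1}+\|\psi-T\Phi\|^2$, which is negligible. As there are at most $(m+1)^N$ of them, their contribution is also negligible.
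- Under the distribution (3.4), $-\log\pi$ is a sum of independent variables with means $O(t_j(1+|\log t_j|))$ and variances $O(t_j\log^2t_j)$. Since there are at most $mN$ terms and $\sum_jt_j\le C$, its second moment is $O(\log^2N)$. The factor $\omega\gamma(y)$ adds another $O(\log^2N)$ to $\|F(a')\|_2^2$.

The right-hand side of (3.7) is thus $O^*(N^{-1/4})$. Finally, another Riemann sum gives

$$-\sum a'^2\log a'^2=-\log\omega+\tfrac12\log\det(2\pi{\rm e}\,\Gamma)+\sum_js_1(t_j)+O^*(N^{-1/2}).$$

This completes the proof of the theorem.

*Remark 1.* For $u=0$ we have $K=1$, so that $\Gamma=1$ and $t_j=0$. Equation (3.3) then reduces to (1.1), with an error bound.

*Remark 2.* For $q>1$ we have $s_q(t_j)=O(t_j)$. Hence every model in our class satisfies

$$R_q=\frac m2\log L+O(1),\qquad q>1.\tag{3.8}$$

In particular, none of them has the conformal dependence $1+q^{-1}$. On the other hand,

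$$S=\frac m2\log L+\sum_jt_j\log\frac1{t_j}+O(1),\tag{3.9}$$

where the sum is non-negative and $O(\log L)$. Since $\sum_j\sigma_j^\nu\le C\|u\|_\nu^\nu$ by (2.6), we obtain the following criterion. *If $\|u\|_\nu$ is bounded for some $\nu<2$, then $S=\frac m2\log L+O(1)$*, however irregular the couplings $h_{ij}$ may be. We shall see that the criterion fails for $\nu=2$.

## 4. Ground state phase diagram and examples

We now determine the sector that contains the ground state of (2.1), for $c_a>0$ and $\mathbf h=(h_1,\dots,h_m)$ independent of $N$. We have $H_1=N^2\varepsilon(\mathbf n)$, where

$$\varepsilon(\mathbf n)=\sum_{a=1}^mc_a(n_a-n_{m+1}-h_a)^2 .$$

The phases of Ref. [3] are labeled by the set $\mathcal Z$ of densities that vanish at the unique minimum $\mathbf n^*$ of $\varepsilon$ on the simplex. If $\mathbf h$ is in the interior of a phase, the Lagrange multipliers of these densities are strictly positive. Hence, with constants now depending also on $c_a$ and $\mathbf h$,

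$$\varepsilon(\mathbf n)\ge\varepsilon(\mathbf n^*)+c|\mathbf n-\mathbf n^*|^2+c\sum_{a\in\mathcal Z}n_a .$$

By Appendix A, the lowest energy in any sector is $N^2\varepsilon(\mathbf n)+N\mathbf n\cdot\bar u\,\mathbf n+O(1)$, uniformly in $\mathbf n$. There is a sector on the same face as $\mathbf n^*$, at distance $O(N^{-1})$ from it, where $\varepsilon=\varepsilon(\mathbf n^*)+O(N^{-2})$. Comparing with this sector, we find that any ground state sector obeys

$$cN^2|\mathbf n-\mathbf n^*|^2+cN\sum_{a\in\mathcal Z}N_a\le CN|\mathbf n-\mathbf n^*|+C.$$

Thus $\mathbf n=\mathbf n^*+O(N^{-1})$, and $N_a=0$ for all $a\in\mathcal Z$ when $N$ is large. The phase diagram is therefore unchanged by the anisotropy.

Hypotheses (H1)–(H4) are preserved when the absent internal states are deleted. Consequently, *in the interior of a phase with $k<m$ vanishing densities, the theorem holds with $m$ replaced by $m-k$ for every ground state with definite magnon numbers.* For $k=m$ the ground state is not entangled. The same replacement applies to the two examples below.

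Our first example is the su(m+1) XXZ ring with couplings of Haldane–Shastry form,

$$h_{ij}=\frac1N\Big|\sin\frac{\pi(i-j)}N\Big|^{-\beta},\qquad u_{ij}=g\,h_{ij}\mathbb 1,\qquad0\le\beta<\tfrac12,\quad g\ge0 .$$

For $m=1$ this includes every anisotropy $\Delta\le1$. Conditions (H1), with $\kappa=1$, (H2) and (H4) are immediate.

Identify $\mathbb R^N$ with the step functions on $\mathbb R/\mathbb Z$. Then $h$ converges in Hilbert–Schmidt norm to the convolution with $|\sin\pi x|^{-\beta}$. The Fourier coefficients of this kernel, divided by the zeroth one, are

$$\phi_l=\prod_{j=0}^{|l|-1}\frac{j+\beta/2}{j+1-\beta/2}\ge0 .$$

Hence (H3) holds for large $N$.

The eigenvalue of $h$ with wave number $1\le|l|\le N/2$ is $O(|l|^{\beta-1})$. To see this, estimate the terms at distances up to $N/|l|$ directly, and the remaining ones by Abel summation. Thus $\|u\|_\nu$ is bounded for $(1-\beta)^{-1}<\nu<2$, and Remark 2 applies.

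We can also find the constant term. Let $A$ be an arc, suppose that $\alpha$ and $\mathbf n$ converge, and let $\chi_1,\dots,\chi_m$ be the nonzero eigenvalues of $\Sigma$. In an eigenbasis of $U^TU$, the operator $K-1$ is a direct sum of uniformly Lipschitz functions of $\Pi h\Pi$ that vanish at zero. It therefore converges in Hilbert–Schmidt norm, and the limit of $K$ consists of the Fourier multipliers

$$K_a(l)=\Big(1+\frac{4g\chi_a\phi_l}{1-\phi_l}\Big)^{1/2},\qquad l\ne0,\quad a=1,\dots,m.$$

It follows that the $\sigma_j$ converge in $\ell^2$. Together with the uniform $\ell^\nu$ bound, this implies the convergence of $\sum_js_q(t_j)$. Hence, for every $q\ge1$,

$$\lim_{N\to\infty}(R_q-R_q^{\rm D})=\frac12\sum_{a=1}^m\log\Big(\sum_{l\ne0}\frac{\sin^2(\pi l\alpha)}{\pi^2l^2\alpha(1-\alpha)K_a(l)}\Big)+\sum_js_q(t_j^\infty).\tag{4.1}$$

Here the $t_j^\infty$ are given by (3.1) for the multipliers $K_a$ and the arc $[0,\alpha]$. For these rings, (4.1) proves the logarithmic law predicted by spin-wave arguments [8] and supplies its constant term.

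Our second example is the same model on a dense random graph. Join each pair of sites independently with fixed probability $p\in(0,1)$. Set $h_{ij}=1/N$ on the edges and $h_{ij}=0$ otherwise, and take $u_{ij}=g\,h_{ij}\mathbb 1$ with any real $g\ne0$. We shall show that, with probability tending to one,

$$S=\Big(\frac m2+\tau\Big)\log L+O(1),\qquad\tau=g^2\,\frac{1-p}p\,\alpha(1-\alpha)\operatorname{tr}\Sigma^2,\tag{4.2}$$

simultaneously for all sectors and blocks allowed in the theorem.

Let $\tilde h_{ij}=h_{ij}-p/N$. The Füredi–Komlós bound [20] and Hoeffding's inequality give, with probability tending to one:

- $\|\tilde h\|=O(N^{-1/2})$;
- all degrees are $pN+O(\sqrt{N\log N})$;
- every two sites have at least $p^2N/2$ common neighbors.

The first two properties imply (H3) and (H4), and (H2) is clear. For (H1), the identity $S_{ij}=S_{il}S_{lj}S_{il}$ gives $1-S_{ij}\le8(1-S_{il})+2(1-S_{lj})$. Averaging over the common neighbors $l$ and summing over $i<j$ yields (H1) with $\kappa=cp^2$.

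On $\mathcal V$ we have $\Lambda=p+O^*(N^{-1/2})$ and $w=g\,\Pi\tilde h\Pi\otimes U^TU$. Put $X=K-1$. By (2.6), $\|X\|=O(N^{-1/2})$ and $\|X\|_2=O(1)$. The equation $\Lambda X+X\Lambda+X\Lambda X=4w$ then gives

$$\|X-2w/p\|_2=O^*(N^{-1/2}).$$

For $i\ne j$ we have the identity $\tilde h_{ij}^2=p(1-p)/N^2+(1-2p)\tilde h_{ij}/N$. Using the bound on $\|\tilde h\|$, it follows that for every $A$

$$\sum_{i\in A,\,j\in B}\tilde h_{ij}^2=\alpha(1-\alpha)p(1-p)+O(N^{-1/2}).$$

Projecting onto $\mathcal V_A$ and $\mathcal V_B$ subtracts a matrix of rank at most two and norm $O(N^{-1/2})$. Since $t_j=\frac14\sigma_j^2+O(\sigma_j^4)$, we conclude that

$$\sum_jt_j=\tau+O^*(N^{-1/2}),\qquad t_j\le C/N.$$

There are at most $mN$ terms, so $\sum_jt_j|\log(Nt_j)|\le C$. Equation (4.2) now follows from (3.9).

We can also bound $R_q$ from below for $0<q<1$. Fix an integer $r$. The terms of (3.4) with $\sum_jl_j=r$ are each at most $(C/N)^r$. Their total weight is at least $c(\sum_jt_j)^r/r!$, which is bounded away from zero.

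By (3.6) with $q=1$, the entries with $|a-a'|>a'/2$ have total weight $o(1)$ under $a'^2$. Thus $\rho_L$ has weight bounded away from zero on eigenvalues of size $O(N^{-r})$. This gives $R_q\ge r\log N-O(1)$, and $r$ is arbitrary. Together with (3.8) and (4.2), we have proved that

$$\frac{R_q}{\log L}\longrightarrow\begin{cases}\infty,&0<q<1,\\ m/2+\tau,&q=1,\\ m/2,&q>1.\end{cases}\tag{4.3}$$

*Remark 3.* For the spin-1/2 XXZ model at zero magnetization,

$$\tau=(1-\Delta)^2\,\alpha(1-\alpha)\,\frac{1-p}{16p}.$$

Dense random graphs have the thermodynamics of a single collective spin [10], but (4.2) shows that the von Neumann entropy distinguishes them from the complete graph already at leading order. The extra logarithm comes from a bounded number of pairs spread over order $N$ modes, which is the mechanism of the gapped examples in Refs. [12, 13].

*Remark 4.* By (4.3), the Tsallis entropy $(\operatorname{tr}\rho_L^q-1)/(1-q)$ on the random graph grows faster than any power of $L$ for $q<1$. It is therefore not extensive for any $q$, whereas that of a Dicke state is extensive at $q=1-2/m$ when $m\ge3$ [3].

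## 5. Conclusions and outlook

We have extended the entropy formula of the gLMG models to ground states without permutation symmetry, for all $q\ge1$ and with a vanishing error. The coefficient $(m-k)/2$ is stable throughout our class when $q>1$. For the von Neumann entropy it is stable under anisotropies bounded in a Schatten norm of exponent less than 2, and the random graph shows that the exponent 2 cannot be included. In that example the three ranges $q<1$, $q=1$ and $q>1$ all behave differently.

Several questions remain open. We have no asymptotic formula for $q<1$ when $u\ne0$, since those entropies are sensitive to eigenvalues too small for (3.6) to resolve. We have not treated blocks with $\alpha\to0$, nor the boundaries between phases. Power laws with $\beta\ge1/2$ violate (H2), and removing (H4) would require a non-uniform reference state. It would be interesting to know how much of (3.3) survives in these cases.

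## Appendix A. Energy bounds and the level of the ground state

The constants in this appendix do not depend on the sector, and vanishing densities are allowed. Fix a unit vector $\chi$ in the sector, denote its expectations by $\langle\cdot\rangle$, and let $\mathcal E=\langle H_c\rangle$. For a real symmetric block matrix $Z$, define

$$V[Z]=\sum_{i\ne j}\eta_i\cdot Z_{ij}\eta_j,\qquad Y(Z)=\langle|Z\eta|^2\rangle .$$

Suppose that $g_{ij}$ is a real diagonal operator that changes sign under $S_{ij}$. Then $g_{ij}S_{ij}$ is anti-Hermitian, so $\langle g_{ij}\rangle=\operatorname{Re}\langle g_{ij}\chi,(1-S_{ij})\chi\rangle$. By the Cauchy–Schwarz inequality,

$$\frac1N\sum_{i\ne j}|\langle g_{ij}\rangle|\le2\mathcal E^{1/2}\Big(\frac1N\sum_{i\ne j}\|g_{ij}\chi\|^2\Big)^{1/2}.\tag{A.1}$$

In the sector $\eta_i=N^{-1}\sum_j(\eta_i-\eta_j)$, and both $|\eta_i|^2$ and $|\eta_i-\eta_j|^2$ are at most 2. Therefore

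$$V[Z]=\frac1N\sum_{i\ne j}(\eta_i-\eta_j)\cdot\big[(Z\eta)_i-Z_{ii}\eta_i-Z_{ij}\eta_j\big]+\frac1N\sum_{i\ne j}(\eta_i-\eta_j)\cdot Z_{ij}\eta_j .$$

The square bracket does not involve the sites $i$ and $j$, so (A.1) applies to the first sum. The second sum is at most $2\|Z\|_2$ in absolute value. Hence

$$|\langle V[Z]\rangle|\le\sqrt{8\mathcal E}\,\big(Y(Z)^{1/2}+3\|Z\|_2\big)+2\|Z\|_2.\tag{A.2}$$

Now $Y(Z)\le\langle V[Z^2]\rangle+2\|Z\|_2^2$ and $Y(Z^2)\le\|Z\|^2Y(Z)$. If $\|Z\|_2$ is bounded, applying (A.2) to $Z^2$ gives

$$Y(Z)\le\sqrt{8\mathcal E}\,\|Z\|\,Y(Z)^{1/2}+C(\mathcal E+1)^{1/2}.$$

Solving this inequality and substituting in (A.2), we obtain

$$|\langle V[Z]\rangle|\le8\|Z\|\,\mathcal E+C(\mathcal E+1)^{3/4}.\tag{A.3}$$

In the same way, (A.1) and (H4) bound the linear term of (2.2) by $C\mathcal E^{1/2}$.

The quadratic term of (2.2) equals $V[\Pi u\Pi]+O(1)$, because $\Pi\eta=\eta$ and the diagonal blocks of $\Pi u\Pi$ are $O(N^{-1})$. Split $\Pi u\Pi=Z_++Z'$, where $Z_+$ is the spectral part above $\kappa/10$. Then

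$$V[Z_+]\ge-2\operatorname{tr}Z_+\ge-20\|u\|_2^2/\kappa,$$

while $\|Z'\|\le\kappa/10$ by (H3). Combining (A.3) with (H1), we find

$$H'\ge\frac\kappa{10}H_c-C,\qquad\pm W'\le C(H_c+1).\tag{A.4}$$

Since $H_0$ and $H_c$ annihilate the Dicke state, it follows that $|E_0|\le C$.

On $[\lambda]$, the operator $\sum_{i<j}S_{ij}$ equals the sum of the contents of the boxes of $\lambda$ [21]. Let $r=N-\lambda_1$. This sum is at most $\sum_a\binom{\lambda_a}2\le N(\lambda_1-1)/2$, and at least $\binom{N-r}2-r-\binom r2$. Consequently

$$\hat r/2\le H_c\le\hat r .$$

By the branching rule [21], the vectors of level at most $r$ are spanned by those that are symmetric in some $N-r$ sites. The two-body operator $W'$ therefore changes the level by at most 2, while $H_0$ preserves it.

Let $\psi_r$ be the component of $\psi$ of level $r$, and let $\chi=e^{\theta\hat r}\psi$. The eigenvalue equation and the second bound in (A.4) give

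$$\langle\chi,(H'-E_0)\chi\rangle=-\frac12\sum_{|r-r'|\le2}(e^{\theta r}-e^{\theta r'})^2\langle\psi_r,W'\psi_{r'}\rangle\le C\theta^2\langle\chi,(\hat r+1)\chi\rangle .$$

For small $\theta$, the first bound in (A.4) then yields $\sum_r(r-C)e^{2\theta r}\|\psi_r\|^2\le0$. The terms with $r\le C+1$ are bounded, and hence so is $\|\chi\|$. This proves (2.3).

## Appendix B. A local limit theorem for the magnon number projectors

Put $\hat\xi=\ell^{-1/2}\sum_{i\in I}\xi_i$ and $\hat x=\ell^{-1/2}\sum_{i\in I}x_i$. Let $U'$ consist of the first $m$ rows of $U$, so that $(\det U')^2=\prod_{a=1}^{m+1}n_a$. Fourier inversion in the first $m$ magnon numbers, with $t=\sqrt\ell\,U'^T\vartheta$ and $\vartheta\in[-\pi,\pi]^m$, gives

$$\omega_\ell^{-1}P^I_y=\int_{\mathcal B}e^{it\cdot(\hat\xi-y)}\frac{d^mt}{(2\pi)^m},\qquad(D_y^I)^\dagger D^I_y=\int_{\mathbb R^m}e^{it\cdot(\hat x-y)}\frac{d^mt}{(2\pi)^m}.$$

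The domain $\mathcal B$ contains a ball of radius $c\sqrt\ell$ centered at the origin.

Let $\Phi,\Phi'$ be unit vectors with at most $r$ quanta. Normal ordering and the exponential series give

$$|\langle\Phi,e^{it\cdot\hat x}\Phi'\rangle|\le\min\big(1,e^{-|t|^2/2+2|t|\sqrt r}\big).\tag{B.1}$$

Integrating over $t$ proves the bound on $D^I_y$ stated after (2.7).

For the spins, write $e^{it\cdot\hat\xi}=\mathcal U^{\otimes\ell}$ and $\varphi'=\mathcal U\varphi$. On one site $2^{-q_i}=\frac12(1+|\varphi\rangle\langle\varphi|)$, so that

$$\|2^{-q_i}\,\mathcal U\,2^{-q_i}\|=\tfrac14\big\|(1+|\varphi\rangle\langle\varphi|)(1+|\varphi'\rangle\langle\varphi'|)\big\|\le\tfrac14\big(3+|\langle\varphi,\varphi'\rangle|\big).$$

Moreover, $|\langle\varphi,\varphi'\rangle|=|n_{m+1}+\sum_{a\le m}n_ae^{i\vartheta_a}|\le1-c|\vartheta|^2$. Taking the tensor power, we obtain for spin states and $t\in\mathcal B$

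$$|\langle\Phi,e^{it\cdot\hat\xi}\Phi'\rangle|\le4^re^{-c|t|^2}.\tag{B.2}$$

Now take $r=r_*+2$. By (B.1) and (B.2), the region $|t|>C_2\sqrt r$ contributes negligibly to both integrals if $C_2$ is large. For the remaining values of $t$ we use Duhamel's formula,

$$(e^{it\cdot\hat x}-e^{it\cdot\hat\xi})\Phi'=\frac i{\sqrt\ell}\int_0^1e^{i(1-s)t\cdot\hat x}\Big(\sum_{i\in I}t\cdot\zeta_i\Big)e^{ist\cdot\hat\xi}\Phi'\,ds .$$

Since $\zeta_i=q_i\zeta_iq_i$ changes $\mathcal N$ by at most one, the argument used for (2.4) gives $\|\sum_i\zeta^a_i\chi\|\le C\|(\mathcal N+1)\chi\|$ for every spin state $\chi$.

The one-site operator $\mathcal U^\dagger q_i\,\mathcal U$ is bounded. Its vacuum expectation is $O(|t|^2/\ell)$, and its matrix elements between the vacuum and the one-quantum states are $O(|t|/\sqrt\ell)$. Summing over the sites, we get

$$\|\mathcal Ne^{ist\cdot\hat\xi}\Phi'\|\le C(|t|^2+|t|\sqrt r+r)\le Cr .$$

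The two integrands thus differ by $O^*(N^{-1/2})$ on a region of volume $O^*(1)$. This proves (2.7).

## Appendix C. Properties of the Gaussian state

The bounds $c\le K\le C$ follow from (2.5) and the corresponding bounds on $\Lambda$ and $\Lambda+4w$. The matrix $X=K-1$ satisfies on $\mathcal V$

$$\Lambda X+X\Lambda K=4w.\tag{C.1}$$

Through $K^{1/2}$, the matrix $\Lambda K$ is similar to a symmetric matrix bounded below by a positive constant. Hence

$$X=4\int_0^\infty e^{-s\Lambda}\,w\,e^{-s\Lambda K}\,ds,$$

which gives $\|X\|_\nu\le C\|w\|_\nu$. In particular $\|X\|_2\le C$, and $|d|\le C$ by (H4).

In an eigenbasis of $K$, the state $G$ is a product of one-mode Gaussians $G_j$, whose parameters $(K_j-1,d_j)$ lie in a fixed compact set. For small $\theta>0$, the quantity $\log\|e^{\theta\mathcal N}G_j\|$ is a smooth non-negative function of these parameters that vanishes at the origin. It is therefore $O((K_j-1)^2+d_j^2)$. Summing over $j$ gives $\|e^{\theta\mathcal N}G\|\le C$.

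It remains to bound the probability of multiple occupation. Extend $X$ by zero on the uniform modes, and denote its $i$-th block row by $X_i$. Equation (C.1) gives

$$X_i(\Lambda_{ii}+\Lambda K)=4w_i+(hX)_i .$$

The right-hand side is $O(N^{-1/2})$ by (H2), and $\Lambda_{ii}+\Lambda K$ has a bounded inverse on $\mathcal V$. Thus $\|X_i\|=O(N^{-1/2})$.

Next, $\Lambda_{ii}\ge\kappa(1-N^{-1})$ and $w_{ii}=O(N^{-1})$. The diagonal blocks of (C.1) then give

$$2\Lambda_{ii}X_{ii}=4w_{ii}+(hX)_{ii}+(Xh)_{ii}-(X\Lambda X)_{ii}=O(N^{-1}).$$

The matrix $\tilde X=(1+X)^{-1}-1=-X+X(1+X)^{-1}X$ therefore also has diagonal blocks $O(N^{-1})$. Similarly, $\Lambda_{ii}d_i=(hd)_i-4(wd)_i-2f_i$ shows that $|d_i|=O^*(N^{-1/2})$.

In the state $G$ we have $\langle b_i\rangle=d_i/2$. The connected correlations $\langle b^\dagger b\rangle$ and $\langle bb\rangle$ are $(\tilde X+X)/4$ and $(\tilde X-X)/4$, respectively. If $\mathcal N_i$ is the number of quanta on site $i$, Wick's theorem gives

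$$\|(1-Q)G\|^2\le\sum_i\langle\mathcal N_i(\mathcal N_i-1)\rangle\le C\sum_i(N^{-1}+|d_i|^2)^2=O^*(N^{-1}).$$

This completes the proof of (2.6).

## References

[1] Lipkin H J, Meshkov N and Glick A J, 1965 *Nucl. Phys.* **62** 188

[2] Latorre J I, Orús R, Rico E and Vidal J, 2005 *Phys. Rev. A* **71** 064101

[3] Carrasco J A, Finkel F, González-López A, Rodríguez M A and Tempesta P, *Generalized isotropic Lipkin–Meshkov–Glick models: ground state entanglement and quantum entropies*, arXiv:1511.09346

[4] Popkov V, Salerno M and Schütz G, 2005 *Phys. Rev. A* **72** 032327

[5] Castro-Alvaredo O A and Doyon B, *Entanglement in permutation symmetric states, fractal dimensions, and geometric quantum mechanics*, arXiv:1210.4486

[6] Vidal J, Dusuel S and Barthel T, *Entanglement entropy in collective models*, arXiv:cond-mat/0610833

[7] Metlitski M A and Grover T, *Entanglement entropy of systems with spontaneously broken continuous symmetry*, arXiv:1112.5166

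[8] Frérot I, Naldesi P and Roscilde T, *Entanglement and fluctuations in the XXZ model with power-law interactions*, arXiv:1703.01799

[9] Roscilde T, Comparin T and Mezzacapo F, *Rotor/spin-wave theory for quantum spin models with U(1) symmetry*, arXiv:2303.00380

[10] Tindall J, Searle A, Alhajri A and Jaksch D, *Quantum physics in connected worlds*, arXiv:2205.07924

[11] Kim D and Kuwahara T, *Quantum complexity and generalized area law in fully connected models*, arXiv:2411.02140

[12] Kim D and Kuwahara T, *Collectivity limits quantum entanglement*, arXiv:2609.36113

[13] Kim D and Kuwahara T, *Tunable ground-state entanglement in fully connected quantum systems: from logarithmic to volume-law scaling*, arXiv:2611.26430

[14] Seiringer R, 2011 *Commun. Math. Phys.* **306** 565

[15] Lewin M, Nam P T, Serfaty S and Solovej J P, 2015 *Commun. Pure Appl. Math.* **68** 413

[16] Kahn J and Guţă M, *Local asymptotic normality for finite dimensional quantum systems*, arXiv:0804.3876

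[17] Jorquera Z, Kolla A and Wayland S, *Classical algorithms for bipartite quantum Max-Cut on dense expanders*, arXiv:2610.03670

[18] Goodman R and Wallach N R, 2009 *Symmetry, Representations, and Invariants* (Springer)

[19] Bhatia R, 1997 *Matrix Analysis* (Springer)

[20] Füredi Z and Komlós J, 1981 *Combinatorica* **1** 233

[21] Ceccherini-Silberstein T, Scarabotti F and Tolli F, 2010 *Representation Theory of the Symmetric Groups* (Cambridge University Press)
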